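\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}{\mathtt{Gr}}
\newcommand{\X}{\mathtt{X}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\MP}{\mathtt{MP}}
\newcommand{\Waff}{W_{\mathsf{aff}}}
\newcommand{\Wext}{\tilde{W}_{\mathsf{aff}}}
\newcommand{\cP}{\check{P}}
\newcommand{\cQ}{\check{Q}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Dem}{\hat{\mathscr{D}}}
\newcommand{\li}{\,|\,}
\newcommand{\si}{\trianglelefteq}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
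\title{Convexity of the torus fixed points of affine Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi(\lambda)$ be the set of torus fixed points of an Iwahori orbit closure $\overline{\X}_\lambda$ in the affine Grassmannian of a simple group of arbitrary type. We prove that $\Psi(\lambda)$ consists of all lattice points of the moment polytope of $\overline{\X}_\lambda$, and we compute each vertex by at most $|\Phi^+|$ reflections. This answers a question of Besson and Hong, previously settled in type $A$. We also show that their algorithm for $\Psi(\lambda)$ stops after a number of steps independent of $\lambda$, and that their question on unique maximal elements in chambers has a positive answer exactly in rank at most two. The convexity extends, one coset of the coroot lattice at a time, to all Schubert varieties in all partial affine flag varieties. As applications, the sum of two sets $\Psi(\lambda)$ is again saturated, and in every type the size of a lower Bruhat interval in the lowest two-sided cell is a linear combination of face volumes of a Weyl polytope.
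\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simple complex algebraic group of adjoint type and of rank $r$, with maximal torus $T$, Weyl group $W$, coweight lattice $\cP$ and coroot lattice $\cQ$. The $T$-fixed points of the affine Grassmannian $\Gr$ of $G$ are indexed by $\cP$. For a dominant coweight $\nu$, it is classical that the fixed points in the spherical Schubert variety $\overline{\Gr}_\nu$ form the set
\begin{equation}\label{eq:spherical}
\conv(W\nu)\cap(\nu+\cQ).
\end{equation}
The proof relies on the symmetry under $W$, which the other Schubert varieties do not have.

For any $\lambda\in\cP$, let $\overline{\X}_\lambda$ be the closure of the Iwahori orbit through the fixed point $\lambda$. Let $\Psi(\lambda)\subset\cP$ be its set of fixed points, and let $\MP(\lambda)=\conv\Psi(\lambda)$ be its moment polytope. Besson and Hong \cite[Theorem 2.5]{BH} proved that $\Psi(\lambda)$ is the union of an increasing sequence of sets $\Psi_n(\lambda)$, each obtained from the previous one by moving along coroot strings. In \cite[\S4.4]{BH} they asked whether $\Psi(\lambda)$ contains every point of $\MP(\lambda)\cap(\lambda+\cQ)$. They also asked whether it has at most one maximal element in each Weyl chamber, which they proposed as a route to the first question. Bechtloff Weising and Black \cite{BWB} answered the first question in type $A$, using the Haglund--Haiman--Loehr formula for non-symmetric Macdonald polynomials. In arbitrary type, the closest result we know is Schremmer's criterion for the affine Bruhat order in terms of the quantum Bruhat graph \cite[Theorem 1.1]{Sc}. It asks that for every $v\in W$ some $v'\in W$ satisfy a certain inequality, so convexity is not apparent from it.

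In this paper we answer both questions in all types. In Definition \ref{def:alg} we give a folding algorithm which produces a coweight $m_v(\lambda)$ for each $v\in W$. In Theorem \ref{thm:main} we prove that
\begin{equation}\label{eq:intro}
\Psi(\lambda)=\bigcap_{v\in W}\big(m_v(\lambda)-v\cQ^+\big)=\MP(\lambda)\cap(\lambda+\cQ),
\end{equation}
where $\cQ^+$ is the monoid generated by the positive coroots. We also prove that $\Psi(\lambda)=\Psi_N(\lambda)$ for $N=|\Phi^+|+r$ and all $\lambda$, where $\Phi^+$ is the set of positive roots. The second question has a different answer: by Theorem \ref{thm:chamber}, uniqueness of maximal elements holds for all $\lambda$ if and only if $r\le2$.

In Section \ref{sect3} we remove the restriction to the affine Grassmannian. We prove in Theorem \ref{thm:coset} that every lower Bruhat interval in the affine Weyl group meets every coset of the translation lattice in the set of lattice points of a convex polytope. The same then holds in every partial affine flag variety. The passage to cosets is necessary (Example \ref{ex:orbit}). Applying the theorem to Demazure products, we show in Theorem \ref{thm:sum} that all sums $\Psi(\lambda)+u\Psi(\lambda')$ with $u\in W$ are saturated. In Proposition \ref{prop:add} we write every $\Psi(\lambda)$ as the sum of a set (\ref{eq:spherical}) and one of $|W|$ fixed sets.

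In Section \ref{sect:count} we count fixed points. Castillo, de la Fuente, Libedinsky and Plaza \cite{CFLP1} expressed the size of the Bruhat interval attached to $\overline{\Gr}_\nu$ through the face volumes of $\conv(W\nu)$. In \cite{CFLP2} they treated dominant alcoves in type $A$. They conjectured that polynomiality in $\nu$ persists on the lowest two-sided cell in every type, and reported that the polynomials they computed are combinations of face volumes (see also \cite{BCFP}). Theorem \ref{thm:count} proves both statements, for all dominant $\nu$.

Finally, in Section \ref{sect:Dem} we ask whether (\ref{eq:intro}) lifts to the full weight system of the level one affine Demazure module attached to $\lambda$ in \cite{BH}. We show that it does not when $G$ is not simply-laced. For simply-laced $G$ such a lift would imply the conjecture of Besson, Jeralds and Kiers \cite{BJK1} on finite Demazure characters in type $E$, and we do not settle it.

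Our tools are Lusztig's generic, or semi-infinite, order \cite{Lu1} and the lifting property of the Bruhat order. Several of the preparatory lemmas are known in other languages. We indicate this where they occur, and give direct proofs.

\section{A polyhedral description of the set $\Psi(\lambda)$}

\subsection{Notations}
We write $\Phi$ for the root system of $G$, $\alpha_1,\dots,\alpha_r$ for the simple roots, $\check\omega_i$ for the fundamental coweights, and $\check\alpha$ for the coroot of $\alpha$. Set $\check\rho=\sum_i\check\omega_i$. The space $V=\cP\otimes\mathbb R$ carries a $W$-invariant inner product $(\cdot|\cdot)$. For $v\in W$, let $\fC_v\subset V$ be the image under $v$ of the closed dominant chamber, and let $K_v$ be the real cone spanned by $v\cQ^+$. These two cones are dual to each other, and $K_v\cap\cQ=v\cQ^+$.

A \emph{wall} is a hyperplane $H_{\alpha,k}=\{z\in V\li\langle z,\alpha\rangle=k\}$ with $\alpha\in\Phi$ and $k\in\mathbb Z$. The reflections $s_H$ in the walls generate $\Waff=\cQ\rtimes W$, and $\Wext=\cP\rtimes W$ is the extended affine Weyl group. We denote by $\tau_\mu$ the translation by $\mu$. As base alcove we take
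\[
A=\{z\in V\li -1<\langle z,\alpha\rangle<0\text{ for all }\alpha\in\Phi^+\}.
\]
It determines the Coxeter generators of $\Waff$ and the Bruhat order $\le$. If $\omega\in\Wext$ stabilizes $A$ and $x,y\in\Waff$, then $y\omega\le x\omega$ means $y\le x$. Elements of different cosets of $\Waff$ are incomparable. We write $[\le x]$ for $\{y\li y\le x\}$.

\begin{definition}
Let $C$ be an alcove and $z\in V$. If a wall $H$ does not contain $z$ and separates $z$ from $C$, we call $s_Hz$ a \emph{$C$-fold} of $z$. We write $y\preceq_Cz$ if $y$ is obtained from $z$ by a finite, possibly empty, sequence of $C$-folds. We abbreviate $\preceq_A$ to $\preceq$, and set $\Psi(z)=\{y\in V\li y\preceq z\}$.
\end{definition}

A $C$-fold strictly decreases the distance to every point of $C$. Hence $\preceq_C$ is a partial order and $\Psi(z)$ is finite. Moreover, for any $p\in A$, the point $z$ is the unique point of $\Psi(z)$ farthest from $p$.

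The Bruhat order is generated by the relations $s_Hx<x$ for $H$ separating $xA$ from $A$. For $p\in\overline A$, such a reflection either fixes or folds $xp$, and every $A$-fold of $xp$ arises in this way. Therefore
\begin{equation}\label{eq:Bruhat}
\Psi(xp)=\{yp\li y\le x\},\qquad\text{for }x\in\Wext,\ p\in\overline A .
\end{equation}
So $\Psi(z)$ indexes the $T$-fixed points of a Schubert variety in the partial affine flag variety of the type of the facet containing $z$. Every such Schubert variety occurs.

Let $\lambda\in\cP$, $\alpha\in\Phi^+$ and $n=\langle\lambda,\alpha\rangle$. The $A$-folds of $\lambda$ in the walls $H_{\alpha,k}$ are the points $\lambda-j\check\alpha$ with $1\le j\le n$, and the points $\lambda+j\check\alpha$ with $1\le j\le -n-1$. These are the moves of \cite[Lemma 2.2]{BH}. Thus the set $\Psi_i(\lambda)$ of \cite{BH} consists of the points reached from $\lambda$ by at most $i$ folds, and \cite[Theorem 2.5]{BH} says that our $\Psi(\lambda)$ is the set of fixed points of $\overline{\X}_\lambda$.

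\subsection{The folding algorithm}
Fix $v\in W$ and a vector $\eta$ in the interior of $\fC_v$. Choose $p\in A$ such that the ray $p-t\eta$, $t\ge0$, never meets two walls at once. Let $H_1,H_2,\dots$ be the walls which it crosses, in order.

\begin{definition}\label{def:alg}
For $z\in V$, set $z_0=z$, and for $n\ge 1$ set
\[
z_n=\begin{cases}s_{H_n}z_{n-1},&\text{if $H_n$ separates $z_{n-1}$ from $A$},\\ z_{n-1},&\text{otherwise.}\end{cases}
\]
We denote by $m_v(z)$ the eventual value of this sequence, which exists by the next lemma.
\end{definition}

\begin{lemma}\label{lem:bound}
There are at most $|\Phi^+|$ indices $n$ with $z_n\ne z_{n-1}$.
\end{lemma}
\begin{proof}
For $d\in V$, let $n(d)$ be the number of $\beta\in v\Phi^+$ with $\langle d,\beta\rangle<0$. This is the minimal length of an element $w$ with $d\in w\fC_v$, where length is taken with respect to $v\Phi^+$. If $\beta\in v\Phi^+$ and $\langle d,\beta\rangle<0$, then $s_\beta w$ is shorter than $w$, so $n(s_\beta d)<n(d)$. Also $n(d+t\eta)\le n(d)$ for $t\ge0$.

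Let $q_0=p$, let $q_n$ be the point where the ray meets $H_n$, and set $d_n=z_n-q_n$. The vector $d'=z_{n-1}-q_n$ is $d_{n-1}$ plus a positive multiple of $\eta$. Write $H_n=H_{\beta,k}$ with $\beta\in v\Phi^+$. Then $A$ lies on the side $\langle\cdot,\beta\rangle>k$. Hence $z_n\neq z_{n-1}$ if and only if $\langle d',\beta\rangle<0$, and in that case $d_n=s_\beta d'$. Otherwise $d_n=d'$. So $n(d_n)\le n(d_{n-1})$, with strict inequality at every fold.
\end{proof}

We will see that $m_v(z)$ does not depend on $\eta$ and $p$. The following is our main theorem on the affine Grassmannian.

\begin{theorem}\label{thm:main}
Let $\lambda\in\cP$.
\begin{enumerate}
\item For each $v\in W$, the coweight $m_v(\lambda)$ is the unique element $m\in\Psi(\lambda)$ such that $\Psi(\lambda)\subset m-v\cQ^+$.
\item A coweight $\mu\in\fC_v$ lies in $\Psi(\lambda)$ if and only if $m_v(\lambda)-\mu\in v\cQ^+$.
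\item We have $\MP(\lambda)=\conv\{m_v(\lambda)\li v\in W\}=\bigcap_{v}(m_v(\lambda)-K_v)$, and
\[
\Psi(\lambda)=\bigcap_{v\in W}\big(m_v(\lambda)-v\cQ^+\big)=\MP(\lambda)\cap(\lambda+\cQ).
\]
\item We have $\Psi(\lambda)=\Psi_N(\lambda)$ for $N=|\Phi^+|+r$.
\end{enumerate}
\end{theorem}
The proof is given in Section \ref{sect:proof}, after two preparatory subsections.

\begin{example}
Let $G$ be of type $A_2$ with highest root $\theta$, and let $\lambda=-3\check\theta$. For $v=1$ the first wall is $H_{\theta,-1}$. It folds $\lambda$ to $2\check\theta$, and no other fold occurs. The vertices of $\MP(\lambda)$ are
\[
2\check\theta,\quad 2\check\alpha_1,\quad -\check\alpha_1-3\check\alpha_2,\quad -3\check\theta,\quad -3\check\alpha_1-\check\alpha_2,\quad 2\check\alpha_2 .
\]
\end{example}

\subsection{Changing the base alcove}
The next lemma is a form of the lifting property of the Bruhat order.

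\begin{lemma}\label{lem:lift}
Let $C$ and $C'$ be adjacent alcoves with common wall $H$, and set $s=s_H$. For $z\in V$, let $z^-$ (resp.\ $z^+$) be the element of $\{z,sz\}$ in the closed half-space bounded by $H$ which contains $C$ (resp.\ $C'$).
\begin{enumerate}
\item If $y\preceq_Cz$, then $y\preceq_{C'}z^-$.
\item If $y\preceq_{C'}z$ and $y=y^-$, then $y\preceq_Cz$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $z^-\preceq_Cz^+$, and that $y\preceq_{C'}z$ if and only if $sy\preceq_Csz$. We first show that
\begin{equation}\label{eq:pm}
y\preceq_Cz\ \Longrightarrow\ y^+\preceq_Cz^+\text{ and }y^-\preceq_Cz^-.
\end{equation}
We may assume that $y=s_{H'}z$ is a single $C$-fold. If $H'=H$, then $y^\pm=z^\pm$. Otherwise the wall $sH'\ne H$ separates $sz$ from $sC=C'$, hence from $C$. Thus $sy\preceq_Csz$ as well as $y\preceq_Cz$. It follows that both $y$ and $sy$ lie below $z^+$, and that $y^-$ lies below both $z$ and $sz$. This proves (\ref{eq:pm}).

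In (1) we get $sy\preceq_Cy^+\preceq_Cz^+=s(z^-)$, that is, $y\preceq_{C'}z^-$. In (2) we apply (\ref{eq:pm}) to $sy\preceq_Csz$, and get $y=y^-\preceq_Cz^-\preceq_Cz$.
\end{proof}

\subsection{Semi-infinite orders}
For an alcove $C$ and a root $\beta$, let $k(C,\beta)$ be the integer part of $\langle c,\beta\rangle$ for $c\in C$. Fix $v\in W$. We call a point $z$ \emph{$v$-dominant over $C$} if $\langle z,\beta\rangle\ge k(C,\beta)$ for all $\beta\in v\Phi^+$. Since $k(A,\beta)\in\{0,-1\}$, every point of $\fC_v$ is $v$-dominant over $A$. We say that an alcove $C'$ is \emph{$v$-below} $C$ if $k(C',\beta)\le k(C,\beta)$ for all $\beta\in v\Phi^+$. Given finitely many points and alcoves, a suitable translate of $A$ is $v$-below all the alcoves, and all the points are $v$-dominant over it.

Suppose that $C'$ is $v$-below $C$. A minimal gallery from $C$ to $C'$ crosses only walls $H_{\beta,k}$ with $\beta\in v\Phi^+$ and $k\le k(C,\beta)$. A point which is $v$-dominant over $C$ lies weakly on the side of $C$ of each of them. Applying Lemma \ref{lem:lift} along the gallery, we obtain
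\begin{align}
y\preceq_Cz\ &\Longrightarrow\ y\preceq_{C'}z,\quad\text{if $z$ is $v$-dominant over $C$},\label{eq:down}\\
y\preceq_{C'}z\ &\Longrightarrow\ y\preceq_Cz,\quad\text{if $y$ is $v$-dominant over $C$}.\label{eq:up}
\end{align}
Hence the following definition makes sense, and defines a partial order on $V$. On alcoves it is a version of the generic order of \cite{Lu1}.

\begin{definition}
We write $y\si_vz$ if $y\preceq_Cz$ for one, equivalently for every, alcove $C$ over which both $y$ and $z$ are $v$-dominant.
\end{definition}

\begin{lemma}\label{lem:si}
The order $\si_v$ is invariant under translation by $\cQ$. Moreover:
\begin{enumerate}
\item if $y$ is $v$-dominant over $A$ and $y\si_vz$, then $y\preceq z$;
\item if $y\si_vz$, then $z-y\in K_v$;
\item if $z-y\in\cQ$, then $y\si_vz$ if and only if $z-y\in v\cQ^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
The invariance is clear from the definition, and (1) follows from (\ref{eq:up}).

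For (2), let $\xi$ be in the interior of $\fC_v$. For large $t$, both $y$ and $z$ are $v$-dominant over an alcove whose closure contains $-t\xi$. Hence $|y+t\xi|\le|z+t\xi|$. Letting $t\to\infty$ gives $(z-y|\xi)\ge0$, so $z-y\in K_v$.

By (2), to prove (3) it suffices to show that $z-\check\beta\si_vz$ for $\beta\in v\Phi^+$. Choose $k\in\mathbb Z$ with $k<\langle z,\beta\rangle\le k+1$. Reflecting $z$ in $H_{\beta,k}$ and then in $H_{\beta,k-1}$ gives $z-\check\beta$. For every alcove $C$ with $k(C,\beta)<k-1$, the first reflection is a $C$-fold, and the second is a $C$-fold or fixes the point.
\end{proof}

\begin{proposition}\label{prop:max}
For any $z\in V$, the point $m_v(z)$ is the greatest element of $\Psi(z)$ for $\si_v$. It is $v$-dominant over $A$. Moreover,
\[
\Psi(z)=\{y\in V\li y\si_vm_v(z)\text{ for all }v\in W\}.
\]
\end{proposition}
\begin{proof}
By construction $m_v(z)\in\Psi(z)$. Let $A=C_0,C_1,\dots$ be the alcoves along the ray of Definition \ref{def:alg}, and let $y\preceq z$. The alcoves $A$ and $C_{n-1}$ are on the same side of $H_n$. So Lemma \ref{lem:lift}(1) gives $y\preceq_{C_n}z_n$ for all $n$, by induction. For large $n$ we have $z_n=m_v(z)$, and both $y$ and $m_v(z)$ are $v$-dominant over $C_n$. Thus $y\si_vm_v(z)$.

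If $\langle m_v(z),\beta\rangle<k(A,\beta)$ for some $\beta\in v\Phi^+$, then folding in $H_{\beta,k(A,\beta)}$ gives a point of $\Psi(z)$ in $m_v(z)+\mathbb R_{>0}\check\beta$. This contradicts Lemma \ref{lem:si}(2).

Finally, suppose that $y\si_vm_v(z)$ for all $v$. Choose $v$ with $y\in\fC_v$. By Lemma \ref{lem:si}(1), $y\preceq m_v(z)\preceq z$.
\end{proof}

\begin{remark}
The existence of a greatest element is a property of the Demazure product; see \cite{He}, and \cite[\S3]{BJK2} for the semi-infinite order. Lemma \ref{lem:bound} is a geometric form of a bound on the length lost in a Demazure product, which goes back to Lusztig \cite{Lu2}. Schremmer \cite{Sc} computes Demazure products through the quantum Bruhat graph, which gives another approach to the points $m_v(z)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}\label{sect:proof}
We need one more lemma, for part (4) only.

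\begin{lemma}\label{lem:cluster}
Every element of $\cQ^+$ can be written as $\sum_{j=1}^sk_j\check\gamma_j$ with $s\le r$, $k_j\in\mathbb Z_{>0}$, $\gamma_j\in\Phi^+$, and $\langle\check\gamma_i,\gamma_j\rangle\ge0$ for all $i,j$.
\end{lemma}
\begin{proof}
We apply \cite[Theorems 1.8 and 3.11]{FZ} to the coroot system. There is a compatibility relation on the set of positive coroots and negative simple coroots, such that a compatible set has at most $r$ elements, and every element of $\cQ$ is in a unique way a nonnegative integer combination of a compatible set. The coroot $-\check\alpha_i$ is compatible with a positive coroot only if the latter does not involve $\check\alpha_i$. So the expansion of an element of $\cQ^+$ uses only positive coroots. If two of these had negative inner product, their sum would be a positive coroot with two different expansions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
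Write $m_v=m_v(\lambda)$. Since $\Psi(\lambda)\subset\lambda+\cQ$, part (1) follows from Proposition \ref{prop:max} and Lemma \ref{lem:si}(3). The uniqueness holds because $K_v$ contains no line. If $\mu\in\fC_v$ and $m_v-\mu\in v\cQ^+$, then $\mu\preceq m_v\preceq\lambda$ by Lemma \ref{lem:si}(3) and (1). This proves (2).

By (1), we have $\conv\{m_v\}\subset\MP(\lambda)\subset\bigcap_v(m_v-K_v)$. If $\xi\in\fC_v$, then $(\cdot|\xi)$ is bounded on the last set by $(m_v|\xi)$. The chambers cover $V$, so the three sets coincide. Their points in $\lambda+\cQ$ form the set $\bigcap_v(m_v-v\cQ^+)$, which equals $\Psi(\lambda)$ by (1) and (2). This proves (3).

For (4), let $\mu\in\Psi(\lambda)\cap\fC_v$. By Lemma \ref{lem:bound}, $m_v$ is reached from $\lambda$ by at most $|\Phi^+|$ folds. Apply Lemma \ref{lem:cluster} to the positive system $v\Phi^+$, and write $m_v-\mu=\sum_{j=1}^sk_j\check\gamma_j$. Set $\mu_j=\mu+\sum_{i\le j}k_i\check\gamma_i$, so that $\langle\mu_j,\gamma_j\rangle\ge2k_j$. Then $\mu_{j-1}$ is the reflection of $\mu_j$ in $H_{\gamma_j,k}$, where $k=\langle\mu_j,\gamma_j\rangle-k_j$. Since $1\le k<\langle\mu_j,\gamma_j\rangle$, this reflection is an $A$-fold. So $\mu$ is reached from $m_v$ by $s\le r$ further folds.
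\end{proof}

\begin{remark}
The number $N$ in part (4) cannot be smaller than $r$. Indeed, $\Psi_{r-1}(\lambda)$ lies in a union of affine hyperplanes whose number does not depend on $\lambda$, while $\Psi(n\check\rho)$ contains arbitrarily large boxes of lattice points as $n$ grows. We do not know the optimal $N$.
\end{remark}

\section{Convexity in arbitrary partial affine flag varieties}\label{sect3}

\subsection{Cosets of the translation lattice}
For $x\in\Wext$ and $u\in W$, set
\[
\Psi_u(x)=\{\mu\in\cP\li\tau_\mu u\le x\}\subset x(0)+\cQ .
\]
These $|W|$ sets together describe the interval $[\le x]$.

\begin{theorem}\label{thm:coset}
For any $x\in\Wext$ and $u\in W$, there are coweights $m_{v,u}\in x(0)+\cQ$, $v\in W$, such that
\[
\Psi_u(x)=\bigcap_{v\in W}(m_{v,u}-v\cQ^+).
\]
In particular, $\Psi_u(x)=\conv(\Psi_u(x))\cap(x(0)+\cQ)$.
\end{theorem}

Fix $p\in A$. For $a,b\in\Waff$, write $b\si_va$ if $bp\si_vap$. The following lemma is known through the description of the semi-infinite order by weights in the quantum Bruhat graph; see \cite{Po,Sc}.

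\begin{lemma}\label{lem:sync}
For any $a,b\in\Waff$, the set $E(a,b)=\{\mu\in\cQ\li\tau_\mu b\si_va\}$ is of the form $m-v\cQ^+$ with $m\in\cQ$.
\end{lemma}
\begin{proof}
Let $s$ be a Coxeter generator. The alcoves $bA$ and $bsA$ share a wall $H_{\beta,k}$ with $\beta\in v\Phi^+$. The smaller of $b$ and $bs$ for $\si_v$, which we denote by $\min(b,bs)$, is the one on the side $\langle\cdot,\beta\rangle<k$. On a finite subset of $\Waff$, the order $\si_v$ is given by $c^{-1}b\le c^{-1}a$, for any $c\in\Waff$ such that the corresponding points are $v$-dominant over $cA$. So the lifting property \cite[Proposition 2.2.7]{BB} shows that, when $as\si_va$, we have $b\si_va$ if and only if $\min(b,bs)\si_vas$. Since $\min(\tau_\mu b,\tau_\mu bs)=\tau_\mu\min(b,bs)$, we get
\begin{equation}\label{eq:E}
E(a,b)=E\big(as,\min(b,bs)\big),\qquad\text{if }as\si_va.
\end{equation}

Follow a generic ray from a point of $aA$ in a direction $-\eta$, with $\eta$ in the interior of $\fC_v$. It passes through alcoves $a_nA$, where $a_0=a$ and $a_n=a_{n-1}\sigma_n\si_va_{n-1}$ for Coxeter generators $\sigma_n$. Set $b_0=b$ and $b_n=\min(b_{n-1},b_{n-1}\sigma_n)$. By (\ref{eq:E}), $E(a_n,b_n)=E(a,b)$ for all $n$.

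Let $w_n\in W$ be the linear part of $g_n=b_na_n^{-1}$. The step from $a_{n-1}A$ to $a_nA$ crosses a wall $H$ in the direction in which some $\beta_n\in v\Phi^+$ decreases. Applying $g_{n-1}$, we see that the step from $b_{n-1}A$ to $b_{n-1}\sigma_nA$ crosses a wall in the direction in which $w_{n-1}\beta_n$ decreases. There are two cases.
\begin{enumerate}
\item If $w_{n-1}\beta_n\in v\Phi^+$, then $b_n=b_{n-1}\sigma_n$ and $g_n=g_{n-1}$.
\item Otherwise $b_n=b_{n-1}$ and $g_n=g_{n-1}s_H$. Then $w_n=w_{n-1}s_{\beta_n}$ is shorter than $w_{n-1}$ with respect to $v\Phi^+$.
\end{enumerate}
Every root of $v\Phi^+$ occurs infinitely often among the $\beta_n$. Hence the second case keeps occurring until $w_n=1$. At that point $b_n=\tau_{-m}a_n$ for some $m\in\cQ$, and $E(a_n,b_n)=m-v\cQ^+$ by Lemma \ref{lem:si}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coset}]
Write $x=a\omega$ and $\tau_{x(0)}u=b\omega$, where $a,b\in\Waff$ and $\omega$ stabilizes $A$. Then $\Psi_u(x)=x(0)+\{\mu\in\cQ\li\tau_\mu b\le a\}$. Write $m_v(ap)=a_vp$ with $a_v\in\Waff$. By (\ref{eq:Bruhat}) and Proposition \ref{prop:max}, $\tau_\mu b\le a$ if and only if $\tau_\mu b\si_va_v$ for all $v$. The first assertion now follows from Lemma \ref{lem:sync}. The second follows because each $m_{v,u}-K_v$ is convex and meets $x(0)+\cQ$ in $m_{v,u}-v\cQ^+$.
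\end{proof}

\begin{corollary}
For any $z\in V$ and any coset $\Lambda\in V/\cQ$, we have
\[
\Psi(z)\cap\Lambda=\conv(\Psi(z)\cap\Lambda)\cap\Lambda .
\]
\end{corollary}
\begin{proof}
Write $z=xp_0$ with $p_0\in\overline A$, where $x\in\Waff$ is the longest element of its coset modulo the stabilizer of $p_0$. Then $[\le x]$ is stable under right multiplication by this stabilizer. We may assume that $\Lambda$ meets the orbit of $p_0$, so $\Lambda=up_0+\cQ$ with $u\in W$. By (\ref{eq:Bruhat}), $\Psi(z)\cap\Lambda=up_0+\Psi_u(x)$.
\end{proof}

For $z\in\cP$ the orbit $\Waff z$ is a single coset of $\cQ$. In general the coset cannot be replaced by the orbit.

\begin{example}\label{ex:orbit}
In type $A_3$, identify $V$ with $\mathbb R^4/\mathbb R(1,1,1,1)$. Let $o=4\check\rho$, let $\varepsilon>0$ be small, and set
\[
z=o+\varepsilon(3,0,2,1),\qquad y=o+\varepsilon(1,2,0,3)=z-2\varepsilon(\check\alpha_1+\check\alpha_3).
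\]
Then $y=gz$ for a unique $g\in\Waff$. By Lemma \ref{lem:si}, $z-\check\alpha_1$ and $z-\check\alpha_3$ lie in $\Psi(z)$, so $y\in\conv\Psi(z)$. The point $z'=o+\varepsilon(1,0,1,1)$ lies in the closure of the alcove of $z$. If $y\preceq z$, then (\ref{eq:Bruhat}) gives $z'+\varepsilon\check\alpha_2=gz'\preceq z'$. This is impossible, since $m_1(z')=z'$. So $y\notin\Psi(z)$.
\end{example}

\subsection{Sums of the sets $\Psi(\lambda)$}
For $\lambda\in\cP$, let $x_\lambda$ be the longest element of $\tau_\lambda W$. By (\ref{eq:Bruhat}),
\[
D(\lambda):=[\le x_\lambda]=\{\tau_\mu w\li\mu\in\Psi(\lambda),\ w\in W\}.
\]
We use two standard facts. Inversion preserves the Bruhat order. The product of two lower intervals is a lower interval: $[\le x]\,[\le x']=[\le x*x']$, where $*$ is the Demazure product (cf.\ \cite{He}). Both extend to $\Wext$, since the stabilizer of $A$ acts on $\Waff$ by Coxeter automorphisms.

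\begin{theorem}\label{thm:sum}
For any $\lambda,\lambda'\in\cP$, any $u\in W$ and either choice of sign, we have
\[
\Psi(\lambda)\pm u\Psi(\lambda')=\big(\MP(\lambda)\pm u\,\MP(\lambda')\big)\cap(\lambda\pm\lambda'+\cQ).
\]
\end{theorem}
\begin{proof}
Let $x=x_\lambda*x_{\lambda'}^{-1}$. The interval $[\le x]=D(\lambda)D(\lambda')^{-1}$ consists of the elements $\tau_\mu u\tau_{-\mu'}=\tau_{\mu-u\mu'}u$ with $\mu\in\Psi(\lambda)$, $\mu'\in\Psi(\lambda')$ and $u\in W$. Hence
\begin{equation}\label{eq:diff}
\Psi_u(x)=\Psi(\lambda)-u\Psi(\lambda').
\end{equation}
The convex hull of a sum is the sum of the convex hulls, so Theorem \ref{thm:coset} gives the formula with the minus sign. Let $w_0$ be the longest element of $W$. The map $-w_0$ preserves $A$ and the set of walls, so $\Psi(-w_0\lambda')=-w_0\Psi(\lambda')$. Replacing $(\lambda',u)$ by $(-w_0\lambda',uw_0)$ gives the formula with the plus sign.
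\end{proof}

Let $w^\lambda$ be the shortest element $w\in W$ with $\lambda\in\fC_w$. For dominant $\nu$, the set $\Psi(\nu)$ is the $W$-stable set (\ref{eq:spherical}).

\begin{proposition}\label{prop:add}
Let $\lambda\in\cP$ and $w=w^\lambda$. For any dominant coweight $\nu$, we have $D(\lambda)D(\nu)=D(\lambda+w\nu)$, and
\[
\Psi(\lambda+w\nu)=\Psi(\lambda)+\Psi(\nu),\qquad m_v(\lambda+w\nu)=m_v(\lambda)+v\nu .
\]
\end{proposition}
\begin{proof}
Since $\Psi(\nu)$ is $W$-stable, $D(\lambda)D(\nu)$ consists of the elements $\tau_\pi w'$ with $\pi\in\Psi(\lambda)+\Psi(\nu)$ and $w'\in W$. It is a lower interval. So by (\ref{eq:Bruhat}), $\Psi(\lambda)+\Psi(\nu)=\Psi(\kappa)$ and $D(\lambda)D(\nu)=D(\kappa)$ for some $\kappa\in\cP$.

Fix $p\in A$. If $y$ is the fold of $z$ in a wall $H_{\beta,k}$, then $y-p$ lies on the segment from $z-p$ to $s_\beta(z-p)$. Hence $\Psi(\lambda)-p\subset\conv W(\lambda-p)$. For $\alpha\in\Phi^+$, we have $\langle\lambda-p,\alpha\rangle<0$ if and only if $\langle\lambda,\alpha\rangle<0$. Thus $\lambda-p$ lies in $\fC_w$, as does $w\nu$. It follows that for $\mu\in\Psi(\lambda)$ and $\mu'\in\Psi(\nu)$,
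\[
|\mu-p|\le|\lambda-p|,\qquad|\mu'|\le|w\nu|,\qquad(\mu-p|\mu')\le(\lambda-p|w\nu).
\]
So $\lambda+w\nu$ is a point of $\Psi(\kappa)$ farthest from $p$, and therefore equals $\kappa$. The formula for $m_v$ follows from Theorem \ref{thm:main}(1).
\end{proof}

For $w\in W$, let $e_w=w\big(\sum_{w\alpha_i<0}\check\omega_i\big)$. These are the coweights of Steinberg \cite{St}. An element $w$ with $\lambda\in\fC_w$ is the shortest one exactly when $\langle w^{-1}\lambda,\alpha_i\rangle\ge1$ for every $i$ with $w\alpha_i<0$. So $w^\lambda=w$ if and only if $\lambda=e_w+w\nu$ with $\nu$ dominant, and then
\begin{equation}\label{eq:Steinberg}
\Psi(\lambda)=\Psi(e_w)+\Psi(\nu),\qquad m_v(\lambda)=m_v(e_w)+v\nu .
\end{equation}
Thus the finitely many coweights $m_v(e_w)$ determine all the sets $\Psi(\lambda)$.

\section{Further study of the moment polytopes}

\subsection{Maximal elements in a chamber}
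As in \cite[\S4.4]{BH}, let $\mathtt M_v(\lambda)$ be the set of maximal elements of $\Psi(\lambda)\cap\fC_v$ for $\preceq$. If $\mu\in\fC_v$, then $m_v(\mu)=\mu$. So by Theorem \ref{thm:main}(2), two coweights of $\fC_v$ satisfy $\mu'\preceq\mu$ if and only if $\mu-\mu'\in v\cQ^+$. This recovers \cite[Theorem 4.1]{BH}.

\begin{theorem}\label{thm:chamber}
\begin{enumerate}
\item If $|\langle\lambda,\alpha\rangle|\ge2$ for all $\alpha\in\Phi$, then $\mathtt M_v(\lambda)=\{m_v(\lambda)\}$ for all $v$.
\item If $r\le2$, then $\mathtt M_v(\lambda)$ has at most one element, for all $\lambda$ and $v$.
\item If $r\ge3$, and $i$ is a node of the Dynkin diagram with at least two neighbours, then $\mathtt M_1(s_i\check\rho)$ has at least two elements.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) In (\ref{eq:Steinberg}) we have $\langle\nu,\alpha_i\rangle\ge1$ for all $i$. By Proposition \ref{prop:max}, $\langle m_v(e_w),v\alpha_i\rangle\ge-1$. Hence $m_v(\lambda)\in\fC_v$, and we conclude by Theorem \ref{thm:main}(1).

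(2) The case $r=1$ is clear. Let $r=2$. By Theorem \ref{thm:main}(2), the elements of $\Psi(\lambda)\cap\fC_v$ are the points $m_v(\lambda)-v(n_1\check\alpha_1+n_2\check\alpha_2)$, where $n_1,n_2\in\mathbb Z_{\ge0}$ satisfy
\[
2n_i\le\langle m_v(\lambda),v\alpha_i\rangle+|\langle\check\alpha_j,\alpha_i\rangle|\,n_j,\qquad\text{for }\{i,j\}=\{1,2\}.
\]
The coordinatewise minimum of two solutions is a solution: to check the $i$-th inequality, use the solution with the smaller $n_j$. So if there is a solution, there is a least one.

(3) Let $\lambda=s_i\check\rho=\check\rho-\check\alpha_i$. We have $\langle\lambda,\beta\rangle\ge-1$ for all $\beta\in\Phi^+$. So no fold occurs in Definition \ref{def:alg} for $v=1$, and $m_1(\lambda)=\lambda$. This coweight is not dominant, since $\langle\lambda,\alpha_i\rangle=-1$. If $j$ is a neighbour of $i$, then $\langle\lambda,\alpha_j\rangle\ge2$ and $\langle\check\alpha_j,\alpha_i\rangle\le-1$, so $\lambda-\check\alpha_j$ is dominant. By Theorem \ref{thm:main}(2) it belongs to $\Psi(\lambda)$, and it is maximal among the dominant elements.
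\end{proof}

\begin{example}
In type $A_3$, take $\lambda=(3,1,2,0)$. Then $(2,2,2,0)$ and $(3,1,1,1)$ both lie in $\mathtt M_1(\lambda)$. They are the midpoints of the segments joining $\lambda$ to $s_1\lambda$ and to $s_3\lambda$, which both belong to $\Psi(\lambda)$. So the elements of $\mathtt M_v(\lambda)$ need not be vertices of $\MP(\lambda)$.
\end{example}

\subsection{The size of lower Bruhat intervals}\label{sect:count}
For $J\subset\{1,\dots,r\}$ and $\nu$ dominant, let $\Vol_J(\nu)$ be the $|J|$-dimensional volume of the face $\conv(W_J\nu)$ of $\MP(\nu)$, where $W_J$ is generated by the $s_j$ with $j\in J$. It is a polynomial in $\nu$. Following \cite{CFLP2}, we call a function of the dominant coweight $\nu$ \emph{geometric} if it is a real linear combination of the functions $\Vol_J$.

For $a,b\in\Wext$ and $\nu$ dominant, set
\[
\mathcal I_{a,b}(\nu)=[\le a*x_\nu*b].
\]
Every element of the lowest two-sided cell is a product $a\,x_\nu\,b$ in which the lengths add, with $a$ and $b$ in a fixed finite set \cite{Sh}. Such a product equals $a*x_\nu*b$, so these intervals include all lower intervals of elements of that cell.

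\begin{theorem}\label{thm:count}
\begin{enumerate}
\item For any $w\in W$, the function $\nu\mapsto|\Psi(e_w+w\nu)|$ is geometric.
\item For any $a,b\in\Wext$, the function $\nu\mapsto|\mathcal I_{a,b}(\nu)|$ is geometric.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider polytopes with vertices in a coset of $\cQ$ whose normal fan is refined by the fan of Weyl chambers. Each $\MP(\lambda)$ is such a polytope by Theorem \ref{thm:main}(1), and the class is stable under $W$, negation and Minkowski sums. For $R$ in this class, let $\#R$ be the number of its points in the coset of its vertices. We claim that $\nu\mapsto\#(R+\MP(\nu))$ is geometric.

We use standard toric geometry \cite[\S\S3.4, 3.5, 5.2, 5.3]{Fu}. Let $Y$ be the smooth projective toric variety of the Weyl fan, with character lattice $\cQ$. The polytopes $R$ and $\MP(\nu)$ define globally generated line bundles $L_R$ and $L_\nu$ on $Y$. Higher cohomology vanishes for such bundles, so the Riemann--Roch theorem gives
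\[
\#(R+\MP(\nu))=\int_Ye^{c_1(L_\nu)}\,\mathrm{ch}(L_R)\,\mathrm{Td}(Y).
\]
The class $\mathrm{ch}(L_R)\mathrm{Td}(Y)$ does not depend on $\nu$, and it is a rational combination of classes of orbit closures $Z$. The integral of $e^{c_1(L_\nu)}$ over $Z$ is the $(\dim Z)$-dimensional volume of the corresponding face of $\MP(\nu)$, normalized by a lattice depending only on $Z$. This face is a $W$-conjugate of $\conv(W_J\nu)$, for a set $J$ depending only on $Z$, with $|J|=\dim Z$. The claim follows.

Part (1) is the case $R=\MP(e_w)$, by (\ref{eq:Steinberg}) and Theorem \ref{thm:main}(3). For (2), put $\lambda=a(0)$ and $\lambda'=b^{-1}(0)$. By (\ref{eq:Bruhat}), $[\le a]W=D(\lambda)$ and $W[\le b]=D(\lambda')^{-1}$. The set $D(\nu)$ is stable under $W$ on both sides. So Proposition \ref{prop:add} gives
\[
\mathcal I_{a,b}(\nu)=D(\lambda)D(\nu)D(\lambda')^{-1}=D(\lambda+w^\lambda\nu)D(\lambda')^{-1}.
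\]
Set $R_u=\MP(\lambda)-u\,\MP(\lambda')$. By (\ref{eq:diff}), Theorem \ref{thm:sum} and Proposition \ref{prop:add},
\begin{equation}\label{eq:Ru}
\mathcal I_{a,b}(\nu)=\bigsqcup_{u\in W}\big\{\tau_\mu u\li\mu\in(R_u+\MP(\nu))\cap(\lambda-\lambda'+\nu+\cQ)\big\}.
\end{equation}
Summing the claim over $u$ completes the proof.
\end{proof}

The case $a=b=1$ is the main result of \cite{CFLP1}, whose proof also proceeds by counting lattice points. The new ingredient here is (\ref{eq:Ru}).

\subsection{Discussions on affine Demazure modules}\label{sect:Dem}
Let $\Dem_\lambda$ be the level one Demazure module of the dual affine algebra ${}^L\tilde{\mathfrak g}$ which is attached to $\lambda$ in \cite[\S3]{BH}. It is generated under the Borel subalgebra by an extremal vector $v_\lambda$, whose weight has the form $\varpi(\lambda)=\check\Lambda_0-\lambda+n\check\delta$. By \cite[Theorem 3.9]{BH}, the projection $\check\Lambda_0-\mu+n\check\delta\mapsto\mu$ maps the weights of $\Dem_\lambda$ onto $\Psi(\lambda)$. Theorems \ref{thm:main} and \ref{thm:sum} therefore show that, once the degree $n$ is forgotten, the characters of $\Dem_\lambda$ and of $\Dem_\lambda\otimes\Dem_{\lambda'}$ have saturated Newton polytopes in every type.

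Besson, Jeralds and Kiers \cite{BJK2} raise the question of saturation with the degree retained, for untwisted affine algebras. For the twisted algebras which occur here, it fails already at level one.

\begin{proposition}
Assume that $G$ is not simply-laced, and let $\lambda=2\check\rho$. Then the convex hull of the weights of $\Dem_\lambda$ contains a point which is congruent to $\varpi(\lambda)$ modulo the root lattice of ${}^L\tilde{\mathfrak g}$ and is not a weight of $\Dem_\lambda$.
\end{proposition}
\begin{proof}
We recall from \cite[\S3.1]{BH} that the real roots of ${}^L\tilde{\mathfrak g}$ are $\check\beta+kr_\beta\check\delta$ with $\beta\in\Phi$ and $k\in\mathbb Z$, where $r_\beta\in\{2,3\}$ for short $\beta$ and $r_\beta=1$ for long $\beta$. The corresponding coroot pairs with $\varpi(\lambda)$ to $k-\langle\lambda,\beta\rangle$. As $v_\lambda$ is extremal, the root vector kills $v_\lambda$ if and only if this number is nonnegative.

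Thus the positive real root vectors with $\beta$ negative kill $v_\lambda$. So do the positive imaginary root vectors, since $\varpi(\lambda)$ is a maximal weight. By the Poincar\'e--Birkhoff--Witt theorem, $\Dem_\lambda$ is spanned by the images of $v_\lambda$ under products of root vectors with $\beta\in\Phi^+$ and $k\ge0$.

Let $\alpha$ be a short simple root. Since $\check\alpha$ is simple, a weight $\varpi(\lambda)+\check\alpha+j\check\delta$ can only come from a single root vector. Since $\langle\lambda,\alpha\rangle=2$, this weight occurs exactly for $j=0$ and $j=r_\alpha$. The point with $j=1$ lies between these two and is not a weight.
\end{proof}

Two natural strengthenings of our results remain open. The first is saturation with the degree retained, for simply-laced $G$. The part of $\Dem_\lambda$ of lowest degree is a Demazure module for the finite-dimensional dual Lie algebra. So this statement would imply the conjecture of \cite{BJK1} that such modules are saturated in type $E$; according to \cite{BJK3}, type $E_6$ has been checked.

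The second is whether, for every $n$, each point of $n\,\MP(\lambda)\cap(n\lambda+\cQ)$ is a sum of $n$ elements of $\Psi(\lambda)$. Compare \cite{GS}, which treats polytopes having one vertex in each chamber, as in Theorem \ref{thm:chamber}(1). We have proved this for $n\le2$ and all $\lambda$. Our argument uses the two sides of a Demazure product, and does not extend to three summands.

\end{document}
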